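\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\JJ}{\mathcal J}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ang}[1]{\langle #1\rangle}
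\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title{\bfseries A microscopic derivation of dynamic boundary conditions\\ for the local and the nonlocal Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic boundary conditions for the Cahn--Hilliard equation have so far been obtained from variational principles or from mean-field closures. We derive them from a particle system. An Ising--Kac lattice gas with Kawasaki dynamics is placed in a smooth two- or three-dimensional container whose wall carries adsorption sites. Near the critical temperature, and in a single scaling limit, its magnetization converges to a bulk--surface Cahn--Hilliard system. The jump rates and the number of wall sites select the boundary condition. The limits include the conditions of Allen--Cahn and Wentzell type, those of Goldstein--Miranville--Schimperna and Liu--Wu, and the reaction rate dependent condition. We also prove a full dynamical large deviation principle, which identifies the free energy and the $H^{-1}$ type metric of these models. The nonlocal model of Knopf and Signori is obtained from the same family of lattice gases.
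\end{abstract}

\section{Introduction}

The subject of this paper is the microscopic origin of the system
\begin{subequations}\label{CH}
\begin{alignat}{2}
&\partial_t\phi=\Delta\mu,\qquad \mu=-\kappa_\Om\Delta\phi+F_\Om'(\phi)+(Au+b)_\Om &&\quad\text{in }\Om\times(0,T),\\
&\partial_t\psi=m\Delta_\Ga\nu-g &&\quad\text{on }\Ga\times(0,T),\\
&\nu=-\kappa_\Ga\Delta_\Ga\psi+F_\Ga'(\psi)+(Au+b)_\Ga+\alpha\kappa_\Om\dn\phi &&\quad\text{on }\Ga\times(0,T),\\
&K\kappa_\Om\dn\phi=\alpha\psi-\phi &&\quad\text{on }\Ga\times(0,T),\\
&\dn\mu=\rho g,\qquad g=\lambda(\nu-\rho\mu) &&\quad\text{on }\Ga\times(0,T)\label{CH:ex}
\end{alignat}
\end{subequations}
for the pair $u=(\phi,\psi)$, with $u|_{t=0}=u_0$. Here $\Om\subset\mathbb R^d$, $d\in\{2,3\}$, is a container with wall $\Ga$. The phase fields are $\phi,\psi$, the chemical potentials are $\mu,\nu$, and $g$ is the desorption rate. The potentials are
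\[
F_i(r)=\tfrac1{12}r^4-\tfrac12\tau_ir^2,\qquad i\in\{\Om,\Ga\},
\]
which are double wells if $\tau_i>0$. The symmetric operator $A$ describes long-range interactions and $b$ is an external field; both may vanish. For $K=\infty$ we read $\dn\phi=0$, and for $\lambda=\infty$ we read $\nu=\rho\mu$.

With $Qu:=\phi|_\Ga-\alpha\psi$, the free energy and the dissipation form of \eqref{CH} are
\begin{align}
E(u)&=\sum_{i}\int_i\Big(\frac{\kappa_i}2|\nabla u_i|^2+F_i(u_i)\Big)+\frac1{2K}\int_\Ga|Qu|^2+\frac12(u,Au)+(b,u),\label{E}\\
\fb(\zeta,\zeta)&=\int_\Om|\nabla\zeta_\Om|^2+m\int_\Ga|\nabla\zeta_\Ga|^2+\lambda\int_\Ga|\zeta_\Ga-\rho\zeta_\Om|^2 .\label{b}
\end{align}
If $K=0$ or $\lambda=\infty$, the corresponding term is omitted and becomes a constraint.

\subsection{Motivation}

\paragraph{Dynamic boundary conditions.}
If $\rho>0$, put $\beta=1/\rho$ and $L=\beta^2/\lambda$. Then \eqref{CH:ex} takes the familiar form $g=\beta\dn\mu$, $L\dn\mu=\beta\nu-\mu$. For $A=0$, the system contains the following models.
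\begin{center}
\begin{tabular}{lcccc}
Boundary condition & $K$ & $m$ & $\lambda$ & $\rho$\\ \hline
Allen--Cahn type \cite{FMD,Ken} & $0$ & $0$ & $(0,\infty)$ & $0$\\
Wentzell type \cite{Gal} & $0$ & $0$ & $\infty$ & $>0$\\
Goldstein--Miranville--Schimperna \cite{GMS} & $0$ & $>0$ & $\infty$ & $>0$\\
Liu--Wu \cite{LW} & $0$ & $>0$ & $0$ & $\ge0$\\
Reaction rate dependent \cite{KLLM} & $0$ & $>0$ & $(0,\infty)$ & $>0$\\
Robin coupled phase fields \cite{KL,KSt} & $>0$ & $>0$ & $[0,\infty]$ & $>0$
\end{tabular}
\end{center}
These laws dissipate the same kind of energy, so thermodynamics does not decide between them. The earliest ones were motivated by mean-field treatments of Kawasaki dynamics near a wall, going back to Binder and Frisch \cite{BF}. The later ones rest on balance laws and variational principles. To our knowledge, none has been derived rigorously from a particle system.

\paragraph{The nonlocal model.}
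Knopf and Signori \cite{KS} replaced both gradient energies by nonlocal ones and added a boundary penalization. Their model is \eqref{CH} with $\kappa_i=0$, $K=\infty$ and a convolution type operator $A$; see \cite{LvW} for singular potentials. One reason for passing to nonlocal energies is that Giacomin and Lebowitz \cite{GL} obtained a nonlocal Cahn--Hilliard equation from a lattice gas. That result concerns the torus and yields a degenerate mobility, so it does not account for the boundary law. The nonlocal-to-local limit in \cite{DST} leads to Neumann conditions.

\paragraph{Lattice gases.}
Near the critical temperature, Kawasaki dynamics with a Kac potential is expected to produce the local Cahn--Hilliard equation, with or without noise according to the scaling \cite{GLP}. Zhang \cite{Zh} obtains the stochastic equation on a one-dimensional periodic lattice. Wu \cite{Wu} proves convergence and large deviations for a stochastic PDE that approximates the particle system. Kac lattice gases coupled to infinite reservoirs are treated in \cite{MO}. Dynamic boundary conditions have been derived for the heat equation: a bulk--surface system in \cite{AMT}, and a Wentzell condition in \cite{FFG}. The particles in these two works interact at most by exclusion, and there is no phase separation.

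\subsection{The scaling limits}

We prove three results for a lattice gas with pair interactions and exchange dynamics.
\begin{itemize}
\item The rescaled magnetization converges to the solution of \eqref{CH}, for every row of the table (Theorem~\ref{T:hydro}). The interaction range $\gamma^{-1}$, in lattice units, diverges while the temperature becomes critical. The width of the temperature window may be $\gamma^c$ for any $0<c<4/5$, subject to a matching condition on the wall.
\item The paths obey a large deviation principle. Its rate is the initial free energy plus the squared residual of \eqref{CH} in the norm dual to $\fb$ (Theorem~\ref{T:ldp}). Thus the particles also determine the gradient flow structure used in \cite{KLLM,KS,KSt}.
\item The nonlocal model of \cite{KS} is a limit of the same lattice gases, for all $\beta>0$ and $L\in[0,\infty]$ (Theorem~\ref{T:KS}).
\end{itemize}
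The parameter $\rho$ acquires a concrete meaning: $\rho^{4/3}$ is the limiting ratio of the number of wall sites per unit area to the number of bulk sites per unit volume. Within our scaling, a wall exchanges mass with the bulk only if it holds a positive fraction of all sites. A monolayer gives $\dn\mu=0$, and it already produces the Allen--Cahn and Liu--Wu conditions (Remark~\ref{R:scal}).

The proof follows the entropy and large deviation methods of \cite{GPV,KOV}. The additional difficulty is that the magnetization has a small size $\delta$, while the chemical potential has size $\delta^3$. The current must therefore be identified to relative accuracy $o(\delta^2)$. This is needed also at the curved wall, where the free energy does not control the local density. We combine the splitting \eqref{split} of the current with test functions adapted to both couplings, and with a replacement lemma for surface weights on the scale $\delta^{3/2}$.

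Since the limit is near-critical, it gives quartic potentials and constant mobilities only. We do not claim that the exponent $4/5$ is optimal.

\section{Preliminaries}

\subsection{Notation}
The index $i\in\{\Om,\Ga\}$ labels the two sides $X_\Om=\overline\Om$ and $X_\Ga=\Ga$, of dimensions $d_\Om=d$ and $d_\Ga=d-1$. We drop it when one side is fixed. The operator $\Delta_\Om$ is the Neumann Laplacian. We put $\LL^p=L^p(\Om)\times L^p(\Ga)$ and $\HH^k=H^k(\Om)\times H^k(\Ga)$. We write $\|\cdot\|_p$ for $L^p$ norms and $(\cdot,\cdot)$ for the $L^2$ pairing, extended to measures. Relative entropy is denoted by $\Ent$.

Microscopic objects depend on an index $n\to\infty$, which is mostly suppressed. Estimates are asserted for large $n$. Constants $c,C>0$ and the symbols $O,o$ are uniform in the configuration.

\subsection{Assumptions}
\begin{enumerate}[label=(A\arabic*)]
\item The domain $\Om$ is bounded, and $\Ga=\partial\Om$ is smooth and connected. We fix $T,\kappa_i>0$, $\tau_i,\alpha\in\mathbb R$, $b\in\LL^2$ and a bounded symmetric operator $A$ on $\LL^2$. Moreover, $K,\lambda\in[0,\infty]$ and $m,\rho\in[0,\infty)$, with $m+\lambda>0$ and $(\lambda,\rho)\ne(\infty,0)$.

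\item The meshes $\eps_i\to0$, the site densities $N_i=\eps_i^{-d_i}$ and the amplitudes $\delta_i\to0$ satisfy, for some fixed $p_0>7/2$,
\[
\NN:=N_\Om\delta_\Om^4=N_\Ga\delta_\Ga^4,\qquad \eps_\Om\le\delta_\Om^{p_0},\qquad \eps_\Ga\le\delta_\Ga^9,\qquad \rho_n:=(\delta_\Om/\delta_\Ga)^3\to\rho .
\]
Further, $K_n\to K$, $m_n\to m$ and $\lambda_n\to\lambda$, where $K_n,m_n\ge\delta_\Ga$ and $0\le\lambda_n\le\delta_\Ga^{-1/2}$. We set $m_\Om=1$, $m_\Ga=m_n$, $\omega_\Om=\eps_\Om$ and $\omega_\Ga=\eps_\Ga^{1/2}$.

\item Each side carries a finite graph whose sites $x\in\Lambda_i$ have positions in $X_i$, and a Lipschitz partition of unity $(\varphi_x)_{x\in\Lambda_i}$ with $\varphi_x\ge0$. For $W:\Lambda_i\to\mathbb R$ let $IW=\sum_xW_x\varphi_x$. For a pair $e=(x,y)$ let $\nabla_eW=W_y-W_x$. Each bond has one fixed orientation. We require the following.
\begin{enumerate}[label=(A3.\arabic*)]
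\item Bonds have length at most $C\eps$, and $\varphi_x$ vanishes at distance larger than $C\eps$ from $x$. A ball of radius $\eps$ contains at most $C$ sites. Any two sites $x,y$ are joined by a path of at most $C(1+|x-y|/\eps)$ bonds.
\item We have $\sum_x|\int\varphi_x-1/N|\le C\omega$. In the bulk, also $\int\varphi_x\le1/N$.
\item For $\zeta\in C^2(X)$ there are numbers $\xi_e$ with $|\xi_e|\le C\|\zeta\|_{C^2}$ and $N^{-1}\sum_e|\xi_e|\le C\omega\|\zeta\|_{C^2}$ such that, for all $W$,
\[
\frac1{N\eps^2}\sum_e\nabla_eW\,\nabla_e\zeta=\int_X\nabla IW\cdot\nabla\zeta+\frac1{N\eps}\sum_e\xi_e\nabla_eW .
\]
\end{enumerate}

\item The Kac potentials $J_i\in C_c^\infty(\mathbb R^{d_i})$ are radial probability densities with $\int x_1^2J_i=2$. The rate function is $\Phi(r)=2\varrho(r)/(1+e^r)$, where $\varrho$ is even and continuous, $\varrho(0)=1$ and $c\le\varrho\le C$.
\end{enumerate}

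Assumption (A3) holds for the nearest-neighbor cubic lattice in the bulk (Lemma~\ref{L:net}), and (A4) admits the heat bath and Metropolis rates. By (A2), $N_i$ and $1/\delta_i$ are bounded by a power of $\NN$, and
\begin{equation}\label{scales}
\delta_\Om\le C\delta_\Ga,\qquad \eps_i\le\omega_i=o(\delta_i^{7/2}),\qquad \omega_\Ga=o(\delta_\Ga^4),\qquad \delta_\Om^{-3d/2}|\log\delta_\Om|=o(\NN).
\end{equation}

\subsection{The lattice gas}
Write the Fourier transform of $J_i$ as $\hat J_i(|k|)$ and define
\[
P_i=\hat J_i\big(\delta_i\sqrt{-\kappa_i\Delta_i}\big),\qquad P=(P_\Om,P_\Ga).
\]
The kernel $P_i(x,y)$ is smooth. By finite propagation speed it has range $O(\delta_i)$, and at distance larger than $C\delta_\Om$ from the wall $P_\Om$ is convolution with $J_\Om$ rescaled by $\sqrt{\kappa_\Om}\delta_\Om$. At a flat wall the definition amounts to adding the mirror image of the potential.

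Let $\Lambda$ be the disjoint union of $\Lambda_\Om$ and $\Lambda_\Ga$. For $\sigma\in[-1,1]^\Lambda$, the rescaled empirical magnetization and its Kac average are
\[
U_i=\frac1{N_i\delta_i}\sum_{x\in\Lambda_i}\sigma_x\boldsymbol\delta_x,\qquad v=PU ,
\]
where $\boldsymbol\delta_x$ is the Dirac mass. The Hamiltonian is
\begin{equation}\label{H}
H(\sigma)=-\sum_i\frac{1+\tau_i\delta_i^2}{2N_i}\sum_{x,y\in\Lambda_i}P_i(x,y)\sigma_x\sigma_y+\NN\Big(\frac{\|Qv\|_2^2}{2K_n}+\frac12(v,Av)+(b,v)\Big).
\end{equation}
The first term is the Ising--Kac energy at inverse temperature $1+\tau_i\delta_i^2$. The second consists of pair interactions and an external field. We have $-\partial H/\partial\sigma_x=h_i(x)$ for $x\in\Lambda_i$, with the smooth \emph{local field}
\begin{equation}\label{h}
h_i=(1+\tau_i\delta_i^2)\delta_iv_i-\delta_i^3P_i\big(K_n^{-1}Q^*Qv+Av+b\big)_i .
\end{equation}

In addition to the \emph{internal} bonds of (A3), we introduce \emph{exchange} bonds $e=(x,z)$ with $x\in\Lambda_\Om$, $z\in\Lambda_\Ga$ and contact area $w_e=\int_\Ga\varphi_x\varphi_z>0$. Set
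\[
c_e=m_i\delta_i^{-2}\eps_i^{-2}\quad\text{for internal bonds},\qquad c_e=\lambda_n\NN\delta_\Ga^{-6}w_e\quad\text{for exchange bonds}.
\]
Let $\sigma^e$ be $\sigma$ with the spins at the ends of $e$ interchanged, and let $f^e(\sigma)=f(\sigma^e)$. Kawasaki dynamics is the Markov chain on $\{-1,1\}^\Lambda$ with generator
\[
\mathsf Lf=\sum_ec_e\,\Phi(H^e-H)\,(f^e-f).
\]
It conserves $\sum_x\sigma_x$. It is reversible for the Gibbs measure $\pi=\mathcal Z^{-1}e^{-H}\pi_0$, where $\pi_0$ is uniform. Its law with initial distribution $\mathfrak p$ is denoted by $\PP_{\mathfrak p}$.

\subsection{Special spaces, products and norms}
\begin{enumerate}[label=(P\arabic*)]
\item The energy space is $V=\HH^1$ if $K>0$, and $V=\{u\in\HH^1:Qu=0\}$ if $K=0$. We set $E=\infty$ on $\LL^2\setminus V$. For $v\in\HH^1$ and $\eta\in V$ let
\[
E'(v)[\eta]=\sum_i\int_i\big(\kappa_i\nabla v_i\cdot\nabla\eta_i+F_i'(v_i)\eta_i\big)+K^{-1}(Qv,Q\eta)+(Av+b,\eta),
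\]
where the term with $K^{-1}$ is omitted if $K=0$.

\item The domain of $\fb$ is $\HH^1$ if $m>0$ and $H^1(\Om)\times L^2(\Ga)$ if $m=0$, with the constraint $\zeta_\Ga=\rho\zeta_\Om$ if $\lambda=\infty$. The form is closed and densely defined on $\LL^2$. For its self-adjoint operator $\BB$, the equation $\BB\zeta=\eta$ is the weak form of
\begin{equation}\label{ell}
-\Delta\zeta_\Om=\eta_\Om,\qquad -m\Delta_\Ga\zeta_\Ga+g=\eta_\Ga,\qquad \dn\zeta_\Om=\rho g,\qquad g=\lambda(\zeta_\Ga-\rho\zeta_\Om).
\end{equation}
Put $\LL_0^2=(\ker\BB)^\perp$ and $V_0=V\cap\LL^2_0$. By Lemma~\ref{L:ell} we can define $(f,f')_*=(f,\BB^{-1}f')$ on $\LL^2_0$. The completion is denoted by $\mathbb H$. For $m=1$ and $\rho>0$ this is the inner product $(\cdot,\cdot)_{L,\beta,*}$ of \cite{KS}.

\item The space $\TT$ of \emph{test functions} consists of the smooth $\zeta\in\dom\BB$ for which $\eta=\BB\zeta$ is smooth, lies in $V$, and satisfies $\dn\eta_\Om=0$.

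\item On each side we use the norms
\[
\ang f=\sum_{k=1}^4\delta^{k-1}\|f\|_{H^k},\qquad |f|_\delta=\|f\|_2+\delta\ang f,\qquad \|f\|_{\ell^p}^p=\frac1N\sum_x|f(x)|^p .
\]
The norm dual to $|\cdot|_\delta$ is denoted by $|\cdot|_{-\delta}$.

\item Let $s_i=\delta_i^{3/2}$. Assign each site to a nearest point of a maximal $s_i$-separated subset of $X_i$. This partitions $\Lambda_i$ into \emph{blocks} of diameter $O(s_i)$. By \eqref{scales}, each block has at least $cN_is_i^{d_i}\ge\delta_i^{-4}$ sites. Let $B(x)$ be the block of $x$, and let $\bar f_x$ be the average of $f$ over $B(x)$. For a large fixed $C_0$ put
\[
f^\sharp(x)=\sup\{|\nabla f(y)|:\dist(y,B(x))\le C_0s\}.
\]
Then $|f(y)-f(x)|\le C|y-x|f^\sharp(x)$ if $y\in B(x)$ or $|y-x|\le C\eps$.
\end{enumerate}

\subsection{Important tools}
The next two lemmas are proved in the Appendix.

\begin{lem}\label{L:P}
The following holds on each side.
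\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\|f\|_\infty+\delta\|\nabla f\|_\infty\le C\delta^{-1/2}\ang f$, $\ \|f^\sharp\|_{\ell^2}\le C\ang f$, and $\|f\|_{\ell^2}\le C|f|_\delta$.
\item $|P\mathfrak m|_\delta\le C|\mathfrak m|_{-\delta}$ for measures $\mathfrak m$. Moreover,
\begin{gather*}
\|Qf\|_2\le C\textstyle\sum_i\delta_i^{-1/2}|f_i|_{\delta},\qquad |P_i(Q^*g)_i|_\delta\le C\delta_i^{-1/2}\|g\|_2,\\
\ang{Pf}^2+\delta^{-2}\|f-Pf\|_2^2\le C\big(\|f\|_2^2+\delta^{-2}(f,f-Pf)\big)\le C\|f\|_{H^1}^2 .
\end{gather*}
\item If $\eta^n$ converges in $\HH^1$, then $\|(1-P)\eta^n_i\|_2=o(\delta_i)$ and $\|Q(1-P)\eta^n\|_2=o(\delta_\Ga^{1/2})$. If it converges in $\HH^3$ and $\dn\eta^n_\Om=0$, then $\|\delta_i^{-2}(1-P)\eta_i^n+\kappa_iP\Delta\eta_i^n\|_2=o(\delta_i)$.
\item For $\sigma\in[-1,1]^\Lambda$ put $\tilde u=I\sigma/\delta$ and $\fe=U-\tilde u$. Then $|(\fe,f)|\le o(\delta^2)\ang f$ and $|P\fe|_\delta=o(\delta)$.
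\item Changing one coordinate of $\sigma$ changes $h_i$ by $O(\delta_i/\NN)$ and $\nabla h_i$ by $O(1/\NN)$ in the maximum norm. Interchanging the spins at the ends of an internal bond of $\Lambda_i$ changes $\nabla h_i$ by $O(\eps_i/(\delta_i\NN))$.
\end{enumerate}
\end{lem}

\begin{lem}\label{L:ell}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The kernel of $\BB$ consists of pairs of constants, and $\BB$ has a bounded inverse on $\LL^2_0$.
\item The space $\BB\TT$ is dense in $V_0$, and $\TT$ is dense in $\dom\fb$.
\item Let $\zeta\in\TT$, and let $\eta,g$ be as in \eqref{ell}. There are $(\zeta^n,\eta^n,g^n)\to(\zeta,\eta,g)$ in $C^\infty$, depending linearly on $\zeta$, which solve \eqref{ell} with the parameters $m_n,\lambda_n,\rho_n$ and satisfy $\dn\eta^n_\Om=0$ and $Q\eta^n=Q\eta$.
\end{enumerate}
\end{lem}

We also use two standard inequalities \cite[Appendix~1, Sections 7 and 8]{KLa}. The first is
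\begin{equation}\label{ent}
\mathbb Q(\mathcal A)\log\big(1/\PP(\mathcal A)\big)\le\Ent(\mathbb Q|\PP)+\log2
\end{equation}
for probability measures $\PP,\mathbb Q$ and events $\mathcal A$. The second is the Feynman--Kac bound
\begin{equation}\label{FK}
\log\mathbb E_\pi\exp\int_0^t\Psi(\sigma(r))\,dr\le t\sup_f\Big\{\pi[f\Psi]+\pi\big[\sqrt f\,\mathsf L\sqrt f\,\big]\Big\},
\end{equation}
where $f$ ranges over the probability densities with respect to $\pi$.

\subsection{Examples for admissible graphs and scalings}

\begin{lem}\label{L:net}
Assumption \textnormal{(A3)} holds in the bulk for the vertices and edges of those cubes of $\eps_\Om\mathbb Z^d$ that meet $\overline\Om$. Here a vertex outside $\overline\Om$ is given the position of its nearest point on $\Ga$. For every small $\eps_\Ga$ there is also a graph on $\Ga$ satisfying \textnormal{(A3)}.
\end{lem}

The proof is in the Appendix.

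\begin{rem}\label{R:scal}
By (A2), $\rho_n=(N_\Ga/N_\Om)^{3/4}$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Monolayer.} Let $\eps_\Ga=\eps_\Om=\delta_\Om^{p_0}$ with $7/2<p_0<4$, and let $\delta_\Ga=\delta_\Om^{1-p_0/4}$. This scaling is admissible and has $\rho=0$. The limit satisfies $\dn\mu=0$ and $\partial_t\psi=m\Delta_\Ga\nu-\lambda\nu$.
\item \emph{Wall of large capacity.} For $\rho>0$ let $\delta_\Ga=\rho^{-1/3}\delta_\Om$, $\eps_\Om=\delta_\Om^7$ and $N_\Ga=\rho^{4/3}N_\Om$. This is admissible as well.
\end{enumerate}
Hence every choice of parameters in (A1) is realized.
\end{rem}

\section{The gradient flow structure}

Let $\mathcal X=C([0,T];\LL^2)\cap L^\infty(0,T;V)$. A \emph{step function} is a map $\theta=\sum_k\zeta_k1_{[t_k,t_{k+1})}$, for a finite partition of $[0,T]$ and $\zeta_k\in\TT$. For a path $u$ that is bounded in $\HH^1$ we put
\begin{align*}
M^\theta_t(u)&=\sum_k\big(u(t\wedge t_{k+1})-u(t\wedge t_k),\zeta_k\big)+\int_0^tE'(u)[\BB\theta],\\
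\JJ^\theta_t(u)&=M_t^\theta(u)-\int_0^t\fb(\theta,\theta).
\end{align*}
These functionals are continuous along sequences that are bounded in $\HH^1$ and converge uniformly in $\LL^2$.

\begin{defn}\label{D:weak}
Let $\vartheta\in L^2(0,T;\dom\fb)$. A path $u\in\mathcal X$ is a weak solution with control $\vartheta$ if $M^\theta_T(u)=2\int_0^T\fb(\vartheta,\theta)$ for all step functions $\theta$. For $\vartheta=0$ we call $u$ a weak solution of \eqref{CH}.
\end{defn}

\begin{lem}\label{L:wp}
For $u_0\in V$ and $\vartheta\in L^2(0,T;\dom\fb)$ there is exactly one weak solution with control $\vartheta$ and $u(0)=u_0$. It satisfies
\begin{gather}
(\partial_tu-2\BB\vartheta,\eta)_*+E'(u)[\eta]=0\quad\text{for all }\eta\in V_0\text{ and a.e.\ }t,\label{GF}\\
E(u(t))+\frac12\int_0^t\|\partial_tu\|_*^2\le E(u_0)+2\int_0^t\fb(\vartheta,\vartheta).\label{EI}
\end{gather}
It depends continuously on $\vartheta$ in $C([0,T];\LL^2)$.
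\end{lem}

\begin{proof}
The embedding $V_0\subset\LL^2_0$ is compact and $F_i''\ge-\tau_i$. Ehrling's lemma therefore gives
\begin{equation}\label{mono}
(E'(u)-E'(u'))[u-u']\ge c\|u-u'\|_{\HH^1}^2-C\|u-u'\|_*^2\qquad\text{for }u,u'\in u_0+V_0 .
\end{equation}
Thus $E$ is semiconvex on $u_0+\mathbb H$. It is lower semicontinuous there because its sublevel sets are bounded in $V$. For such a functional, an initial datum of finite energy and a force $f\in L^2(0,T;\mathbb H)$, the inclusion $\partial_tu+\partial E(u)\ni f$ has a solution with $\partial_tu\in L^2(0,T;\mathbb H)$, and $\frac d{dt}E(u)=(f-\partial_tu,\partial_tu)_*$; see \cite[Thm.~3.6 and Prop.~3.12]{Br}. We take $f=2\BB\vartheta$, for which $\|f\|_*^2=4\fb(\vartheta,\vartheta)$. This gives \eqref{GF}, \eqref{EI} and $u\in\mathcal X$. The choice $\eta=\BB\zeta$ shows that $u$ is a weak solution.

Conversely, let $u$ be a weak solution. Since $\ker\BB\subset\TT$, we have $u(t)-u_0\in V_0$. By Lemma~\ref{L:ell}(b), \eqref{GF} holds in $L^2(0,T;V_0')$ for the triple $V_0\subset\mathbb H\subset V_0'$. We may thus test the difference of two such equations with the difference of the solutions. Then \eqref{mono} and Gronwall's lemma give uniqueness and continuous dependence in $C([0,T];\mathbb H)$. By \eqref{EI} and Ehrling's lemma, the dependence is continuous in $C([0,T];\LL^2)$.
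\end{proof}

For $\vartheta=0$, \eqref{GF} shows that $E'(u)$ is represented by $(\mu,\nu)=-\BB^{-1}\partial_tu$ plus an element of $\ker\BB$. Hence $(\mu,\nu)\in L^2(0,T;\dom\fb)$, and Definition~\ref{D:weak} agrees with the usual notion.

We define the \emph{action} by $\mathcal I=\infty$ outside $\mathcal X$, and by
\[
\mathcal I(u)=E(u(0))-\min E+\sup_\theta\JJ^\theta_T(u)\qquad\text{for }u\in\mathcal X.
\]
Step functions are dense in $L^2(0,T;\dom\fb)$. By the Riesz representation theorem, the supremum is finite exactly if $u$ is a weak solution with some control $\vartheta$, and then it equals $\int_0^T\fb(\vartheta,\vartheta)$. In other words,
\begin{equation}\label{I}
\mathcal I(u)=E(u(0))-\min E+\frac14\int_0^T\|\partial_tu+\BB E'(u)\|_*^2\,dt .
\end{equation}
By \eqref{EI} and the continuity of $\JJ_T^\theta$, the sublevel sets of $\mathcal I$ are compact in $C([0,T];\LL^2)$.

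\section{The Gibbs measure and the free energy}

Let $S(r)=\frac{1+r}2\log(1+r)+\frac{1-r}2\log(1-r)=\frac12r^2+\frac1{12}r^4+\dots$; all Taylor coefficients are nonnegative. On $[-1,1]^\Lambda$ we consider the mean-field free energy
\[
\mathcal F(\sigma)=\NN^{-1}\Big(H(\sigma)+\sum_xS(\sigma_x)\Big).
\]
The \emph{good set} $\GG_R$ consists of the $\sigma$ for which, on both sides,
\begin{equation}\label{good}
\ang v\le R,\qquad \|Qv\|_2\le RK_n^{1/2},\qquad \|\bar\sigma-\delta v\|_{\ell^2}\le R\delta^2,\qquad \|\bar\sigma\|_{\ell^4}\le R\delta .
\end{equation}

\begin{lem}\label{L:gamma}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item We have $\mathcal F\ge-C$. For every $M$ there is $R$ with $\{\mathcal F\le M\}\subset\GG_R$.
\item If $v(\sigma_n)\to u$ in $\LL^2$, then $\liminf\mathcal F(\sigma_n)\ge E(u)$.
\item If $u\in V$ is smooth and $\sigma_x=\delta_iu_i(x)$, then $v\to u$ in $\LL^2$ and $\mathcal F(\sigma)\to E(u)$.
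\end{enumerate}
\end{lem}

\begin{proof}
On each side put
\[
Y=\delta^{-2}(\tilde u,\tilde u-P\tilde u)\ge0,\qquad Y'=\delta^{-4}\big(\|\sigma\|_{\ell^2}^2-\|I\sigma\|_2^2\big).
\]
Jensen's inequality, (A3.2) and \eqref{scales} give $\|I\sigma\|_p^p\le\|\sigma\|_{\ell^p}^p+o(\delta^4)$. Hence $Y'\ge-o(1)$ and $\|\tilde u\|_4^4\le\|\sigma/\delta\|_{\ell^4}^4+o(1)$. By Lemma~\ref{L:P}(d),
\[
(U,v)=(\tilde u,P\tilde u)+o(\delta^2)(1+\ang{P\tilde u}).
\]
The first term of \eqref{H} equals $-\frac12\NN\sum_i(\delta_i^{-2}+\tau_i)(U_i,v_i)$. It follows that
\begin{equation}\label{Flow}
\begin{split}
\mathcal F(\sigma)\ge{}&\sum_i\Big(\frac{Y_i+Y_i'}2+\frac1{12}\|\sigma/\delta_i\|_{\ell^4}^4-\frac{\tau_i}2(\tilde u_i,P\tilde u_i)-o(1)(1+\ang{P\tilde u_i})\Big)\\
&+\frac{\|Qv\|_2^2}{2K_n}+\frac12(v,Av)+(b,v).
\end{split}
\end{equation}

(a) Recall that $v=P\tilde u+P\fe$. By Lemma~\ref{L:P}(b),(d), the terms of \eqref{Flow} without a sign are absorbed by $Y_i$ and the quartic terms. So $\mathcal F\ge-C$. Moreover, $\mathcal F\le M$ bounds
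\[
Y,\quad Y',\quad \|\sigma/\delta\|_{\ell^4},\quad K_n^{-1}\|Qv\|_2^2,\quad \ang v,\quad \delta^{-1}\|\tilde u-v\|_2 .
\]
By (A3.2) and Lemma~\ref{L:P}(a), $\|v\|_{\ell^2}^2-\|v\|_2^2=O(\omega/\delta)=o(\delta^2)$. Therefore
\[
\|\sigma-\delta v\|_{\ell^2}^2=\|\sigma\|_{\ell^2}^2-2\delta^2(U,v)+\delta^2\|v\|_{\ell^2}^2=\delta^4Y'+\delta^2\|\tilde u-v\|_2^2+o(\delta^4)\le C\delta^4 .
\]
Block averaging contracts $\ell^p$ norms, and $\|\bar v-v\|_{\ell^2}\le Cs\ang v$. This proves \eqref{good}.

(b) We may assume that $\mathcal F(\sigma_n)$ is bounded. Then $\tilde u\to u$ in $\LL^2$, $u\in V$, and $Qv\to Qu$ in $L^2(\Ga)$. Fatou's lemma in the eigenbasis of $\Delta_i$ gives $\liminf Y_i\ge\kappa_i\|\nabla u_i\|_2^2$. The claim follows from \eqref{Flow}.

(c) Here $\|\tilde u-u\|_\infty=O(\eps)$ and $Y'=O(\omega/\delta^2)$. Dominated convergence in the eigenbasis gives $Y\to\kappa\|\nabla u\|_2^2$. By Lemma~\ref{L:P}(b)--(d), $v\to u$ and $\|Qv-Qu\|_2=o(\delta_\Ga^{1/2})=o(K_n^{1/2})$. Since $|\sigma_x|\le C\delta$, \eqref{Flow} is an equality up to $o(1)$.
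\end{proof}

The covering argument in the next proof is the usual route to the mean-field approximation, cf.\ \cite{BM,CD}. The bound for convex sets is due to Csisz\'ar \cite{Cs}.

\begin{prop}\label{P:static}
Under $\pi$, the field $v$ satisfies the large deviation principle in $\LL^2$ with speed $\NN$ and rate $E-\min E$. For every $M$ there is $R$ such that
\begin{equation}\label{exit}
\PP_\pi\big(\sigma(t)\notin\GG_R\text{ for some }t\le T\big)\le e^{-M\NN}.
\end{equation}
\end{prop}

\begin{proof}
\step{Step 1: Upper bounds.}
Consider the block averages of $\sigma$, together with the coefficients of $U_i$ along the eigenfunctions of $-\Delta_i$ with eigenvalue at most $\delta_\Om^{-3}$. By Weyl's law these are $O(\delta_\Om^{-3d/2})$ linear functionals, each bounded by a power of $1/\delta_\Om$. As $\hat J_i$ is a Schwartz function, the other modes contribute less than any power of $\delta_\Om$ to $H/\NN$ and to $v$ in $\HH^4$.

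Divide the range of each functional into intervals of length $\delta_\Om^{C}$ with $C$ large. By \eqref{scales} this partitions $[-1,1]^\Lambda$ into $e^{o(\NN)}$ convex cells. On each cell, $H/\NN$, $v$ in $\HH^4$, and $\bar\sigma$ oscillate by at most $\delta_\Om^3$.

Let $\mathcal C$ be a cell with $\pi_0(\mathcal C)>0$, and let $y\in\mathcal C$ be the barycenter of $\pi_0(\cdot|\mathcal C)$. Relative entropy with respect to a product measure is superadditive, so $-\log\pi_0(\mathcal C)\ge\sum_xS(y_x)$. Hence
\[
\pi_0[e^{-H}1_{\mathcal C}]\le e^{-\NN(\mathcal F(y)-o(1))}.
\]
We sum over the cells and use Lemma~\ref{L:gamma}(a),(b) and the compact embedding $\HH^1\subset\LL^2$. For closed $\mathcal A\subset\LL^2$ this gives
\[
\limsup\NN^{-1}\log\pi_0[e^{-H}1_{\{v\in\mathcal A\}}]\le-\inf_{\mathcal A}E .
\]
A cell that meets the complement of $\GG_{R+1}$ is disjoint from $\GG_R$. So we also get $\pi_0[e^{-H}1_{\GG_R^c}]\le e^{-M\NN}$ for $R$ large, depending on $M$.

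\step{Step 2: Lower bound.}
Let $u\in V$ be smooth, and let $\mathfrak p$ be the product measure with means $y_x=\delta_iu_i(x)$. By Lemma~\ref{L:P}(e), $|\partial^2H/\partial\sigma_x^2|\le C\delta_i/\NN$. Thus $\mathfrak p[H]=H(y)+O(\delta_\Om^{-3})$, and Lemma~\ref{L:gamma}(c) yields
\[
0\le\Ent(\mathfrak p|\pi)=\NN(E(u)+o(1))+\log\mathcal Z .
\]
Smooth pairs are dense in $V$. Together with Step~1 we obtain $\NN^{-1}\log\mathcal Z\to-\min E$.

One spin changes $v_i$ by $O(\delta_i^{3/2}/\NN)$ in $L^2$, by Lemma~\ref{L:P}(a),(b). The variance of $v$ under $\mathfrak p$ is therefore $O(1/(\delta_\Om\NN))$, and $v\to u$ in probability. Now \eqref{ent} gives the lower bound for neighborhoods of $u$, and by density for all open sets.

\step{Step 3: The exit estimate.}
By stationarity, the expected number of jumps into $\GG_R^c$ up to time $T$ is at most $CT\sum_ec_e\,\pi(\GG_R^c)$. Since $\sum_ec_e\le\NN^C$, \eqref{exit} follows from the first two steps.
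\end{proof}

From now on we write $q=\tanh h$, and constants may depend on $R$. On $\GG_R$, formula \eqref{h}, Lemma~\ref{L:P}(b) and $K_n\ge c\delta_i$ give $|h-\delta v|_\delta\le C\delta^2$. With Lemma~\ref{L:P}(a) and $|h-q|\le|h|^3$ we conclude that
\begin{equation}\label{fields}
\begin{gathered}
\|h\|_{H^1}+\|h^\sharp\|_{\ell^2}\le C\delta,\qquad \|h\|_\infty\le C\delta^{1/2},\qquad \|\nabla h\|_\infty\le C\delta^{-1/2},\\
\|h-\delta v\|_2+\|\bar\sigma-q\|_{\ell^2}\le C\delta^2\qquad\text{on }\GG_R .
\end{gathered}
\end{equation}

\section{The hydrodynamic limit and its large deviations}

\subsection{The main results}

\begin{thm}[Hydrodynamic limit]\label{T:hydro}
Assume \textnormal{(A1)--(A4)}. Let $u_0\in V$, and let $u$ be the weak solution of \eqref{CH} with $u(0)=u_0$. Let $\mathfrak p_n$ be initial laws with $\Ent(\mathfrak p_n|\pi)\le C\NN$ under which $\|v-u_0\|_2\to0$ in probability. Then, for every $r>0$,
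\[
\PP_{\mathfrak p_n}\Big(\sup_{t\le T}\|v(t)-u(t)\|_2>r\Big)\to0 .
\]
\end{thm}

The entropy bound says that the macroscopic free energy is finite. Such laws exist for every $u_0\in V$. Indeed, by Proposition~\ref{P:static} there are $r_n\to0$ with
\begin{equation}\label{cond}
\pi(\|v-u_0\|_2<r_n)\ge e^{-\NN(E(u_0)-\min E+o(1))},
\end{equation}
and one can condition $\pi$ on this event. For smooth $u_0$ one can also take independent spins, as in Step~2 above.

\begin{thm}[Large deviations]\label{T:ldp}
Assume \textnormal{(A1)--(A4)}. For all closed sets $\mathcal A$ and open sets $\mathcal O$ of the Skorokhod space $D([0,T];\LL^2)$,
\[
\limsup\frac1\NN\log\PP_\pi(v\in\mathcal A)\le-\inf_{\mathcal A}\mathcal I,\qquad
\liminf\frac1\NN\log\PP_\pi(v\in\mathcal O)\ge-\inf_{\mathcal O}\mathcal I,
\]
where $\mathcal I$ is the good rate function \eqref{I}.
\end{thm}

\subsection{Local equilibrium}
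Let $e=(x,y)$ be any pair of sites. Since $H$ is quadratic, $H^e-H=\gamma_e\nabla_e\sigma$, where $\gamma_e$ is the value of $\nabla_eh$ at the configuration $(\sigma+\sigma^e)/2$. In particular $\gamma_e$ is invariant under $\sigma\mapsto\sigma^e$. Put
\[
r_e=\frac2{1+\exp(H^e-H)},\qquad j_e=r_e\nabla_e\sigma=\nabla_e\sigma-(1-\sigma_x\sigma_y)\tanh\gamma_e .
\]
For a probability density $f$ let
\[
D_e=\pi\big[r_e(\sqrt{f^e}-\sqrt f)^2\big],\qquad \mathcal D(f)=\NN^{-1}\sum_{\text{bonds}}c_eD_e .
\]
By (A4), $-\pi[\sqrt f\,\mathsf L\sqrt f]\ge c\NN\mathcal D(f)$. The measure $r_e\pi$ is invariant under the interchange, while $\nabla_e\sigma$ changes sign. Hence, for every function $G$,
\begin{equation}\label{swap}
|\pi[fGj_e]|\le\pi[r_e|G|\,|f-f^e|]+2\|G^e-G\|_\infty,\qquad \pi[r_e|f-f^e|]\le\sqrt{8D_e}.
\end{equation}

A sequence $\Psi$ of functions of $\sigma$ is called \emph{negligible}, written $\Psi\simeq0$, if for every $R$ there is a sequence $\Psi'$ with
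\[
\|\Psi'\|_\infty\le\NN^C,\qquad \sup_{\GG_R}|\Psi-\Psi'|\to0,\qquad |\pi[f\Psi']|\le o(1)\big(1+\sqrt{\mathcal D(f)}\big)
\]
uniformly in $f$. We write $\Psi_1\simeq\Psi_2$ if the difference is negligible. By \eqref{swap} and the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\NN^{-1}\sum_ec_eG_ej_e\simeq0\qquad\text{if }G_e^e=G_e\text{ and }\NN^{-1}\sum_ec_e\|G_e\|_\infty^2\to0 .
\end{equation}
Random variables $X_n$ are \emph{superexponentially small} if $\NN^{-1}\log\PP_\pi(|X_n|>r)\to-\infty$ for every $r>0$.

\begin{lem}\label{L:negl}
If $\Psi\simeq0$, then $\sup_{t\le T}|\int_0^t\Psi(\sigma(r))\,dr|$ is superexponentially small.
\end{lem}

\begin{proof}
By \eqref{exit} it suffices to treat $\Psi'$ for fixed $R$. For each fixed $k$, \eqref{FK} gives $\mathbb E_\pi\exp(\pm k\NN\int_0^t\Psi')\le e^{o(\NN)}$, uniformly in $t\le T$. Apply Chebyshev's inequality on a grid of times with spacing $\NN^{-C-1}$, and let $k\to\infty$ after $n\to\infty$.
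\end{proof}

Consider a finite family of sites $x_k\in\Lambda_i$ with weights $\varpi_k\ge0$. We speak of \emph{volume weights} if each site carries a total weight of at most $C/N_i$. We speak of \emph{surface weights} if $i=\Om$, all $x_k$ lie within distance $C\eps_\Om$ of $\Ga$, and each site carries a total weight of at most $C\eps_\Om^{d-1}$.

\begin{lem}[Replacement lemma]\label{L:repl}
Let $\varpi_k$ be volume or surface weights on side $i$. Let each $\varsigma_k$ be either a block average or a spin at a site other than $x_k$. Suppose that $|G_k|\le C\delta_i^{-3}(1+\|\nabla h_i\|_\infty)$, and that changing one spin changes $G_k$ by $o(1)$, uniformly in $k$. If
\begin{equation}\label{cost}
s_i\sum_k\varpi_k|G_k\varsigma_k|\,h_i^\sharp(x_k)\to0\qquad\text{uniformly on every }\GG_R,
\end{equation}
then $\sum_k\varpi_kG_k\varsigma_k(\bar\sigma_{x_k}-\sigma_{x_k})\simeq0$.
\end{lem}

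\begin{proof}
\step{Step 1: Reduction to currents.}
Fix $R$. By \eqref{fields} there is a Lipschitz cutoff $\chi_0$ with compact support such that $\chi=\chi_0(\delta^{1/2}\|\nabla h\|_\infty)$ equals $1$ on $\GG_R$. Put $\tilde G_k=\chi G_k\varsigma_k$, so that $|\tilde G_k|\le C\delta^{-7/2}$, and
\[
\Psi'=\sum_k\varpi_k\tilde G_k\frac1{|B(x_k)|}\sum_{y\in B(x_k)}j_{(x_k,y)} .
\]
For $y\in B(x)$ we have $|\gamma_{(x,y)}|\le Cs(h^\sharp(x)+1/\NN)$. By \eqref{cost}, $\Psi'$ differs from the sum in the lemma by $o(1)$ on $\GG_R$.

We apply \eqref{swap} to each term of $\Psi'$. An interchange inside a block leaves block averages unchanged, and it changes $\chi$ by $O(\delta^{1/2}/\NN)$. So it changes $\tilde G_k$ by $o(1)$, unless $\varsigma_k=\sigma_y$. This exception concerns at most a fraction $\delta^4$ of the sites $y$. Hence
\begin{equation}\label{r1}
|\pi[f\Psi']|\le o(1)+C\delta^{-7/2}\sum_k\frac{\varpi_k}{|B(x_k)|}\sum_{y\in B(x_k)}\pi\big[1_{\{\chi\ne0\}}|f-f^{(x_k,y)}|\big].
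\end{equation}

\step{Step 2: Moving a particle.}
Fix a finite atlas of bi-Lipschitz charts of $X_i$ with convex images, and use one chart for each block. By (A3.1), any $x,y$ in a block are joined by a self-avoiding path of $O(s/\eps)$ bonds that stays within distance $C\eps$ of their segment in the chart. The interchange of $x$ and $y$ is a product of interchanges along this path, each bond being used at most twice.

Suppose that $\chi(\sigma)\ne0$. By Lemma~\ref{L:P}(e), all intermediate configurations satisfy $\|\nabla h\|_\infty\le C\delta^{-1/2}$. Each step thus changes $H$ by $O(\eps\delta^{-1/2})$, and the sum of these changes is $O(1)$. Consequently $\pi(\sigma)\le C\pi(\sigma')r_e(\sigma')$ whenever the step across $e$ starts from $\sigma'$. Each map $\sigma\mapsto\sigma'$ is a bijection. Telescoping and \eqref{swap} give
\[
\pi\big[1_{\{\chi\ne0\}}|f-f^{(x,y)}|\big]\le C\sum_{e\in\text{path}}\sqrt{D_e}.
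\]

\step{Step 3: Counting paths.}
Let the bond $e$ have distance $l$ from $x$. It can be used only if $l\le Cs$, and only by sites $y$ in a cone of aperture $C\eps/(\eps+l)$ with vertex $x$. These form at most a fraction $C(\eps/(\eps+l))^{d_i-1}$ of the block. Summing over $k$, we bound the double sum in \eqref{r1} by $\sum_e\Xi_e\sqrt{D_e}$, where
\[
\Xi_e\le C\eps^{d_i-1}s\quad\text{(volume weights)},\qquad
\Xi_e\le C\eps^{d-1}\log_+\frac{Cs}{\eps+\dist(e,\Ga)}\quad\text{(surface weights)}.
\]
Thus $N\eps^2\sum_e\Xi_e^2$ is at most $Cs^2$ in the first case and $Cs$ in the second. The internal bonds of $\Lambda_i$ satisfy $(N\eps^2)^{-1}\sum_eD_e\le\delta^6\mathcal D(f)/m_i$. By the Cauchy--Schwarz inequality, the last term of \eqref{r1} is at most
\[
C\delta m_i^{-1/2}\sqrt{\mathcal D(f)}\qquad\text{or}\qquad C\delta^{1/4}\sqrt{\mathcal D(f)},
\]
respectively. Since $m_i\ge\delta_i$, the lemma follows.
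\end{proof}

\subsection{Identification of the generator}

\begin{prop}\label{P:gen}
Let $\zeta\in\TT$, let $\zeta^n$ be given by Lemma~\ref{L:ell}\textnormal{(c)}, and put $O=(U,\zeta^n)$. Then $O-(v,\zeta)\to0$ uniformly on every $\GG_R$. Moreover,
\[
\NN^{-1}e^{-\NN O}\,\mathsf Le^{\NN O}=\mathsf LO+\mathcal R,
\]
where $0\le\mathcal R\le C$, $\ \mathcal R\simeq\fb(\zeta,\zeta)$, and $\ \mathsf LO\simeq-E'(v)[\BB\zeta]$.
\end{prop}

\begin{proof}
Pointwise error terms below refer to $\GG_R$. Since $\|\tilde u\|_2\le C/\delta$, Lemma~\ref{L:P}(b)--(d) gives $(U,(1-P)\zeta^n)\to0$. This is the first assertion.

Put $Z_x=\delta_i^3\zeta^n_i(x)$, so that $\NN O=\sum_xZ_x\sigma_x$. Then
\[
\frac{c_e\nabla_eZ}\NN=\frac{m_i\nabla_e\zeta^n}{\delta_i^3N_i\eps_i^2}\quad\text{for internal bonds},\qquad
\frac{c_e\nabla_eZ}\NN=\frac{w_eg_e}{\delta_\Ga^3}\quad\text{for exchange bonds},
\]
where $g_e=\lambda_n(\zeta^n_\Ga(z)-\rho_n\zeta^n_\Om(x))$. On the support of $\varphi_x\varphi_z$ we have
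\begin{equation}\label{ge}
|g_e-g^n|\le C\lambda_n(\eps_\Ga+\rho_n\eps_\Om)=o(\delta_\Ga^3).
\end{equation}
Using (A3.3) with $W=\zeta^n$ and Green's formula, we find
\begin{equation}\label{bn}
\NN^{-1}\sum_ec_e(\nabla_eZ)^2\to\fb(\zeta,\zeta).
\end{equation}
If $\lambda=\infty$, the exchange bonds contribute $\lambda_n^{-1}\sum w_eg_e^2\to0$ to this sum.

\step{Step 1: Splitting the current.}
We have $\mathsf LO=-\NN^{-1}\sum_ec_e\varrho(2\gamma_e)j_e\nabla_eZ$, and $|\gamma_e|\le C\delta_\Ga^{1/2}$ on $\GG_R$. Apply \eqref{small} with
\[
G_e=(\varrho(2\gamma_e)-1)1_{\{|\gamma_e|\le\delta_\Ga^{1/4}\}}\nabla_eZ .
\]
It shows that $\varrho$ may be replaced by $1$. Let $W=\sigma-q$. The addition formula $\nabla_eq=(1-q_xq_y)\tanh\nabla_eh$ gives
\begin{equation}\label{split}
j_e=\nabla_eW+(\sigma_x\sigma_y-q_xq_y)\tanh\nabla_eh+(1-\sigma_x\sigma_y)(\tanh\nabla_eh-\tanh\gamma_e).
\end{equation}
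By Lemma~\ref{L:P}(e), the last term is at most $C\eps_i/\NN$ on internal bonds and $C/\NN$ on exchange bonds. Its contribution to $\mathsf LO$ is at most $C\delta_\Om^{-3}/\NN\to0$. Steps 2 and 3 treat the first term of \eqref{split}. Steps 4 and 5 show that the second is negligible.

\step{Step 2: Summation by parts.}
We apply (A3.3) on both sides. In its error term $m_i\delta^{-3}(N\eps)^{-1}\sum_e\xi_e\nabla_eW$ we use $|\nabla_eW-j_e|\le C\eps\delta^{-1/2}$. Replacing $\nabla_eW$ by $j_e$ thus costs $C\omega\delta^{-7/2}\to0$. The resulting sum is negligible by \eqref{small} with $G_e=\delta^3\eps\xi_e$, because $\NN^{-1}\sum c_eG_e^2\le C\omega$.

By Green's formula and \eqref{ge},
\begin{align*}
\NN^{-1}\sum_ec_e\nabla_eW\nabla_eZ\simeq{}&-\delta_\Om^{-3}\int_\Om I_\Om W\,\Delta\zeta^n_\Om+\delta_\Om^{-3}\int_\Ga I_\Om W\,\dn\zeta^n_\Om\\
&-\delta_\Ga^{-3}m_n\int_\Ga I_\Ga W\,\Delta_\Ga\zeta^n_\Ga+\delta_\Ga^{-3}\int_\Ga(I_\Ga W-I_\Om W)g^n .
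\end{align*}
The traces of $I_\Om W$ cancel, since $\delta_\Om^{-3}\dn\zeta_\Om^n=\delta_\Om^{-3}\rho_ng^n=\delta_\Ga^{-3}g^n$. The right-hand side therefore equals $\sum_i\delta_i^{-3}(I_iW,\eta^n_i)$.

\step{Step 3: The chemical potentials.}
We have $\|Iq-q\|_\infty\le C\eps\delta^{-1/2}=o(\delta^3)$. Hence, on each side,
\begin{equation}\label{three}
\delta^{-3}(IW,\eta^n)=\delta^{-2}(\tilde u-v,\eta^n)+\delta^{-3}(h-q,\eta^n)+\delta^{-3}(\delta v-h,\eta^n)+o(1).
\end{equation}
By Lemma~\ref{L:P}(b)--(d) and $\|\tilde u\|_2\le C/\delta$, the first term is
\[
\delta^{-2}(\tilde u,(1-P)\eta^n)-\delta^{-2}(\fe,P\eta^n)=-\kappa(P\tilde u,\Delta\eta^n)+o(1)=\kappa(\nabla v,\nabla\eta)+o(1).
\]
By \eqref{fields}, $h/\delta$ is bounded in $L^6$ and $h/\delta-v\to0$ in $L^2$. Since $|h-q-h^3/3|\le C|h|^5$, the second term is $\frac13(v^3,\eta)+o(1)$. By \eqref{h}, the third terms of the two sides add up to
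\[
-\sum_i\tau_i(v_i,\eta^n_i)+K_n^{-1}(Qv,QP\eta^n)+(Av+b,P\eta^n).
\]
Here $K_n^{-1}\|Qv\|_2\le R\delta_\Ga^{-1/2}$ and $\|QP\eta^n-Q\eta\|_2=o(\delta_\Ga^{1/2})$. So $QP\eta^n$ may be replaced by $Q\eta$, which vanishes if $K=0$. Altogether,
\[
\sum_i\delta_i^{-3}(I_iW,\eta_i^n)=E'(v)[\eta]+o(1),\qquad \eta=\BB\zeta .
\]

\step{Step 4: The quadratic term on internal bonds.}
On one side this term is $N^{-1}\sum_eG_e(\sigma_x\sigma_y-q_xq_y)$, with
\[
G_e=m_i\delta^{-3}\eps^{-2}\nabla_e\zeta^n\tanh\nabla_eh .
\]
We have $|G_e|\le C\delta^{-3}h^\sharp(x)$, and one spin changes $G_e$ by at most $C\delta^{-3}/\NN$. We use Lemma~\ref{L:repl} twice to replace $\sigma_x\sigma_y$ by $\bar\sigma_x\bar\sigma_y$. Both times the sum in \eqref{cost} is at most $Cs\delta^{-3}\|h^\sharp\|_{\ell^2}^2\le C\delta^{1/2}$. By \eqref{fields}, what remains is bounded by
\[
C\delta^{-3}\Big(\|\nabla h\|_\infty\|\bar\sigma-q\|_{\ell^2}^2+\|h\|_\infty\|h^\sharp\|_{\ell^2}\|\bar\sigma-q\|_{\ell^2}\Big)\le C\delta^{1/2}.
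\]

\step{Step 5: The quadratic term on exchange bonds.}
This term is $\sum_ew_eG_e(\sigma_x\sigma_z-q_xq_z)$, with $G_e=\delta_\Ga^{-3}g_e\tanh\nabla_eh$. The $w_e$ are volume weights for the wall sites $z$ and surface weights for the bulk sites $x$. Let $\|\cdot\|_{w,p}$ be the $\ell^p$ norm with these weights.

The embeddings of $H^1(\Om)$ and $H^1(\Ga)$ into $L^4(\Ga)$, together with \eqref{good} and \eqref{fields}, give
\[
\|h(x)\|_{w,4}\le C\delta_\Om,\qquad \|h(z)\|_{w,4}+\|\bar\sigma_z\|_{w,4}\le C\delta_\Ga,\qquad \|G_e\|_{w,4}\le C\delta_\Ga^{-2}.
\]
A bulk block has total weight at most $Cs_\Om^{d-1}$ and contains at least $cN_\Om s_\Om^d$ sites. Hence $\|f\|_{w,2}\le Cs_\Om^{-1/2}\|f\|_{\ell^2}$ for bulk functions $f$ that are constant on blocks. We apply this to $h^\sharp$ and to $\bar\sigma-\bar q$, and use $|\bar q-q|\le Cs_\Om h^\sharp$. The result is
\[
\|h^\sharp(x)\|_{w,2}\le C\delta_\Om^{1/4},\qquad \|\bar\sigma_x-q_x\|_{w,2}\le C\delta_\Om^{5/4}.
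\]
By Lemma~\ref{L:repl} we first replace $\sigma_z$ by $\bar\sigma_z$. The sum in \eqref{cost} is at most $Cs_\Ga\delta_\Ga^{-1}\to0$. Then we replace $\sigma_x$ by $\bar\sigma_x$, with $\varsigma_e=\bar\sigma_z$. Now the sum in \eqref{cost} is at most $Cs_\Om\delta_\Ga^{-1}\delta_\Om^{1/4}\to0$. Finally we write
\[
\bar\sigma_x\bar\sigma_z-q_xq_z=(\bar\sigma_x-q_x)\bar\sigma_z+q_x(\bar\sigma_z-q_z).
\]
H\"older's inequality bounds what remains by $C\delta_\Ga^{-2}(\delta_\Om^{5/4}\delta_\Ga+\delta_\Om\delta_\Ga^2)\to0$. This proves the assertion on $\mathsf LO$.

\step{Step 6: The quadratic variation.}
We have
\[
\mathcal R=\NN^{-1}\sum_ec_e\Phi(H^e-H)\big(e^{-\nabla_e\sigma\nabla_eZ}-1+\nabla_e\sigma\nabla_eZ\big).
\]
Since $\max|Z|\to0$, \eqref{bn} gives $0\le\mathcal R\le C$. On $\GG_R$,
\[
\mathcal R=\NN^{-1}\sum_ec_e(\nabla_eZ)^2(1-\sigma_x\sigma_y)+o(1).
\]
The numbers $\NN^{-1}c_e(\nabla_eZ)^2$ are volume weights for the second endpoints $y$; for exchange bonds these are the wall sites. Lemma~\ref{L:repl} with $G_e=1$ replaces $\sigma_y$ by $\bar\sigma_y$, and $\|\bar\sigma\|_{\ell^4}\to0$. By \eqref{bn}, $\mathcal R\simeq\fb(\zeta,\zeta)$.
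\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{T:hydro} and~\ref{T:ldp}]
\step{Step 1: Exponential martingales.}
Let $\theta$ be a step function, and let $O_k,\mathcal R_k$ belong to its value $\zeta_k$ as in Proposition~\ref{P:gen}. Then
\[
\EE^\theta_t=\exp\Big(\NN\sum_k\Big[O_k(\sigma(t\wedge t_{k+1}))-O_k(\sigma(t\wedge t_k))-\int_{t\wedge t_k}^{t\wedge t_{k+1}}(\mathsf LO_k+\mathcal R_k)\Big]\Big)
\]
is a positive martingale with $\EE_0^\theta=1$, for every initial law. By Proposition~\ref{P:gen}, Lemma~\ref{L:negl} and \eqref{exit},
\begin{equation}\label{mart}
\sup_{t\le T}\big|\NN^{-1}\log\EE_t^\theta-\JJ^\theta_t(v)\big|\quad\text{is superexponentially small.}
\end{equation}
Since $\zeta^n$ is linear in $\zeta$ and $0\le\mathcal R_k\le C$, we also have $(\EE_T^\theta)^2\le e^{C\NN}\EE_T^{2\theta}$.

\step{Step 2: Compactness.}
Choose a countable rational subspace of $\TT$ that is dense in the $C^\infty$ topology. Let $\theta_1,\theta_2,\dots$ list the step functions with values in this subspace and jump times in $T\mathbb Q$. For $u\in\mathcal X$, these suffice in Definition~\ref{D:weak} and in the definition of $\mathcal I$.

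Fix a step function $\vartheta$ and $c_0\ge0$. Consider, along any subsequence of $n$, deterministic trajectories in $\GG_R$ whose fields $v_n$ satisfy
\begin{equation}\label{tight}
\limsup_n\,\sup_{t\le T}\big(\JJ_t^{\vartheta+\theta_j}-\JJ^\vartheta_t\big)(v_n)\le c_0\qquad\text{for all }j .
\end{equation}
We claim that a subsequence of $v_n$ converges uniformly in $\LL^2$ to some $u\in\mathcal X$. Indeed, the choice $\theta_j=\pm k\zeta1_{[t_1,t_2)}$ gives
\[
\limsup_n\sup_{t_1\le t\le t_2}|(v_n(t)-v_n(t_1),\zeta)|\le c_0/k+C_\zeta(1+k)(t_2-t_1).
\]
The $v_n$ take values in a fixed compact subset of $\LL^2$, and the $\zeta$ are dense in $\LL^2$. So the $v_n$ are asymptotically equicontinuous, and the Arzel\`a--Ascoli argument applies. The limit lies in $\mathcal X$ by \eqref{good}.

If $c_0=0$, the limit satisfies $M_T^\theta(u)-2\int\fb(\vartheta,\theta)\le\int\fb(\theta,\theta)$ for all step functions $\theta$. Replacing $\theta$ by small multiples of either sign, we see that $u$ is a weak solution with control $\vartheta$.

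\step{Step 3: The law of large numbers.}
Let $\mathfrak p_n$ and $u_0$ be as in Theorem~\ref{T:hydro}. Let $\vartheta$ be a step function, $u$ the weak solution with control $\vartheta$ and $u(0)=u_0$, and $\mathbb Q=\EE^\vartheta_T\,\PP_{\mathfrak p_n}$. We show that
\begin{equation}\label{LLN}
\sup_{t\le T}\|v(t)-u(t)\|_2+|\JJ^\vartheta_T(v)-\JJ^\vartheta_T(u)|\to0\qquad\text{in $\mathbb Q$-probability.}
\end{equation}
For $\vartheta=0$ this is Theorem~\ref{T:hydro}.

By Jensen's inequality and Step~1,
\[
\Ent(\mathbb Q|\PP_\pi)\le\Ent(\mathfrak p_n|\pi)+\log\mathbb E_{\mathfrak p_n}[(\EE_T^\vartheta)^2]\le C\NN .
\]
By \eqref{ent}, the errors in \eqref{mart} tend to zero in $\mathbb Q$-probability. By \eqref{ent} and \eqref{exit}, the $\mathbb Q$-probability of leaving $\GG_R$ is asymptotically as small as we wish if $R$ is large. The process $\EE^{\vartheta+\theta_j}/\EE^\vartheta$ is a $\mathbb Q$-martingale with mean one. Doob's inequality thus shows that, for each fixed $k$, the conditions
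\begin{equation}\label{appr}
\|v(0)-u_0\|_2\le1/k,\qquad \sup_{t\le T}\big(\JJ_t^{\vartheta+\theta_j}-\JJ_t^\vartheta\big)(v)\le1/k\quad\text{for }j\le k
\end{equation}
hold with $\mathbb Q$-probability tending to one.

Given $R$ and $r>0$, there is $k$ with the following property: for large $n$, the left-hand side of \eqref{LLN} is at most $r$ for every trajectory in $\GG_R$ that satisfies \eqref{appr}. Otherwise we could choose counterexamples with $k,n\to\infty$. Step~2 with $c_0=0$ would then contradict the uniqueness in Lemma~\ref{L:wp}. This proves \eqref{LLN}.

\step{Step 4: The lower bound.}
Let $u\in\mathcal O$ with $\mathcal I(u)<\infty$. By the continuous dependence in Lemma~\ref{L:wp}, we may assume that its control $\vartheta$ is a step function. Then $\JJ^\vartheta_T(u)=\int_0^T\fb(\vartheta,\vartheta)$. Let $\mathfrak p_n$ be $\pi$ conditioned on the event in \eqref{cond}, with $u_0=u(0)$, and fix $r>0$. By Step~3, the event
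\[
v\in\mathcal O\quad\text{and}\quad \NN^{-1}\log\EE^\vartheta_T\le\int_0^T\fb(\vartheta,\vartheta)+r
\]
has $\mathbb Q$-probability at least $1/2$. On this event, $d\mathbb Q/d\PP_\pi\le e^{\NN(\mathcal I(u)+r+o(1))}$. Hence $\PP_\pi(v\in\mathcal O)\ge\frac12e^{-\NN(\mathcal I(u)+r+o(1))}$.

\step{Step 5: The upper bound.}
Let $0\le c_0<\inf_{\mathcal A}\mathcal I$, and choose $R$ so that \eqref{exit} holds with $M=c_0$. Let $E_k\ge0$ be bounded continuous functions on $\LL^2$ that increase to $E-\min E$. By Proposition~\ref{P:static} and Varadhan's lemma, $\pi[e^{\NN E_k(v)}]\le e^{o(\NN)}$. Doob's inequality for $e^{\NN E_k(v(0))}\EE^{\theta_j}_t$ and \eqref{mart} give
\begin{equation}\label{ub}
\PP_\pi\Big(E_k(v(0))+\max_{j\le k}\sup_{t\le T}\JJ_t^{\theta_j}(v)>c_0\Big)\le e^{-\NN(c_0-o(1))}.
\end{equation}
There is $k$ such that, for large $n$, every trajectory in $\GG_R$ with $v\in\mathcal A$ belongs to the event in \eqref{ub}. Otherwise Step~2 with $\vartheta=0$ would produce $u\in\mathcal A$ with $E_k(u(0))+\JJ_T^{\theta_j}(u)\le c_0$ for all $j,k$, that is, with $\mathcal I(u)\le c_0$. We conclude that $\limsup\NN^{-1}\log\PP_\pi(v\in\mathcal A)\le-c_0$.
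\end{proof}

\section{The nonlocal model}

Let $k_\Om,k_\Ga$ be even kernels satisfying assumption (A2) of \cite{KS}. We only use that $a_i=k_i*1$ is bounded and that convolution with $k_i$ over $X_i$ maps $L^2$ boundedly into $H^1$ \cite[Lemma~2.2]{KS}. We impose the convexity condition of that paper, which here reads $\operatorname{ess\,inf}a_i>\tau_i$. For $m,\beta>0$, $L\in[0,\infty]$ and a penalization weight $b_\Ga\in L^\infty(\Ga)$, the model is
\begin{equation}\label{KS}
\begin{aligned}
&\partial_t\phi=\Delta\mu, &&\mu=a_\Om\phi-k_\Om*\phi+F_\Om'(\phi),\\
&\partial_t\psi=m\Delta_\Ga\nu-\beta\dn\mu, &&\nu=a_\Ga\psi-k_\Ga*\psi+F_\Ga'(\psi)+b_\Ga,\\
&L\dn\mu=\beta\nu-\mu .
\end{aligned}
\end{equation}
Accordingly we choose
\begin{equation}\label{par}
(Au)_i=a_iu_i-k_i*u_i,\qquad b=(0,b_\Ga),\qquad K=\infty,\qquad \rho=1/\beta,\qquad \lambda=\beta^2/L ,
\end{equation}
and we denote by $E_0$ the energy \eqref{E} with $\kappa_i=0$. By \cite[Thms.~4.2, 5.4 and 5.5]{KS}, \eqref{KS} has a unique weak solution for each $u_0\in\LL^4$. It satisfies $u\in L^\infty(0,T;\LL^4)$ and $\partial_tu=-\BB(\mu,\nu)$, where $(\mu,\nu)=E_0'(u)\in L^2(0,T;\dom\fb)$.

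\begin{thm}[Derivation of the nonlocal model]\label{T:KS}
Let $u$ be the weak solution of \eqref{KS} with initial datum $u_0\in\LL^4$. There are lattice gases of the form \eqref{H}, with the data \eqref{par} and $\kappa_\Om=\kappa_\Ga\to0$, and initial laws, such that $v\to u$ in $L^2(0,T;\LL^2)$ in probability.
\end{thm}

The proof uses a diagonal sequence and gives no explicit rate for $\kappa_i\to0$.

\begin{proof}
Choose $u_0^\kappa\in\HH^1$ with the same bulk and surface means as $u_0$, such that $u_0^\kappa\to u_0$ in $\LL^4$ and $\kappa\|u_0^\kappa\|_{\HH^1}^2\to0$. Let $u^\kappa$ solve \eqref{CH} with this datum and $\kappa_i=\kappa$. By \eqref{EI}, $u^\kappa$ is bounded in $L^\infty(0,T;\LL^4)$ and $\partial_tu^\kappa$ is bounded in $L^2(0,T;\mathbb H)$.

The difference $z=u^\kappa-u$ takes values in $\LL^2_0$. The convexity condition and the compactness of the convolutions give
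\[
(E_0'(u^\kappa)-E_0'(u))[z]\ge c\|z\|_2^2-C\|z\|_*^2 .
\]
For $r>0$ let $\hat u_i=e^{r\Delta_i}u_i$. We test the difference of the equations for $u^\kappa$ and $u$ with $u^\kappa-\hat u\in V_0$, and use $(\nabla u^\kappa,\nabla u^\kappa-\nabla\hat u)\ge-\frac14\|\nabla\hat u\|_2^2$. This yields
\[
\frac12\|z(t)\|_*^2+c\int_0^t\|z\|_2^2\le\frac12\|z(0)\|_*^2+C\int_0^t\|z\|_*^2+C\|\hat u-u\|_{L^4(0,T;\LL^4)}+\frac\kappa4\int_0^T\|\nabla\hat u\|_2^2 .
\]
We apply Gronwall's lemma, let $\kappa\to0$, and then let $r\to0$. Thus $u^\kappa\to u$ in $L^2(0,T;\LL^2)$.

For $\kappa=1/j$, Theorem~\ref{T:hydro} and Remark~\ref{R:scal}(b) provide a lattice gas and an initial law for which $\sup_t\|v-u^\kappa\|_2\le1/j$ with probability at least $1-1/j$. These form the required sequence.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{L:P}]
(a) The first bound follows from Agmon's inequality $\|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2}$, which holds for $d_i\le3$. For the others, enclose the $C_0s$-neighborhood of each block in a ball $B$ of radius $Cs$. The doubled balls have bounded overlap, and each block has $O(Ns^{d_i})$ sites. It remains to sum the Sobolev inequalities
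\[
s^{d_i}\sup_B|f|^2\le C\sum_{k\le2}s^{2k}\|\nabla^kf\|_{L^2(2B)}^2,
\]
applied to $f$ and to $\nabla f$, and to recall that $s\le\delta$.

(b) The function $\hat J$ is even and of Schwartz class, with
\[
\hat J(r)=1-r^2+O(r^4),\qquad c\min(r^2,1)\le1-\hat J(r)\le C\min(r^2,1).
\]
By elliptic regularity, $\|f\|_{H^k}\le C\|(1-\Delta)^{k/2}f\|_2$ on the domain of this operator. Hence both $(1-\delta^2\Delta)^{-2}$ and $P(1-\delta^2\Delta)^2$ are uniformly bounded from $L^2$ to the norm $|\cdot|_\delta$. Composing the second with the adjoint of the first gives the bound for $P\mathfrak m$. The bound for $Q$ follows from
\begin{equation}\label{tr}
\|f\|_{L^2(\Ga)}^2\le C\|f\|_{L^2(\Om)}\|f\|_{H^1(\Om)},
\end{equation}
and that for $PQ^*$ by duality. The last estimate follows from the spectral theorem, since $r^{2k}\hat J^2+(1-\hat J)^2\le C(1-\hat J)\le Cr^2$ for $1\le k\le4$.

(c) We have $|1-\hat J(r)|\le Cr\min(r,1)$ and $|1-\hat J(r)-r^2\hat J(r)|\le Cr^3\min(r,1)$. Dominated convergence in the eigenbasis gives the two $L^2$ estimates, and also $\|(1-P)\eta^n\|_{\HH^1}\to0$. For the second estimate we use that the domain of $(-\Delta_\Om)^{3/2}$ is $\{\eta\in H^3(\Om):\dn\eta=0\}$. The bound involving $Q$ follows from \eqref{tr}.

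(d) By (A3.2), part (a) and \eqref{scales},
\[
|(\fe,f)|\le\frac1\delta\sum_x\Big|\frac{f(x)}N-\int\varphi_xf\Big|\le\frac C\delta\big(\omega\|f\|_\infty+\eps\|f^\sharp\|_{\ell^2}\big)\le C\omega\delta^{-3/2}\ang f=o(\delta^2)\ang f .
\]
Thus $|\fe|_{-\delta}=o(\delta)$, and (b) applies.

(e) Changing a coordinate on side $j$ changes $U_j$ by a point mass $\mathfrak m$ of size at most $2\delta_j^3/\NN$. By (a), $|\mathfrak m|_{-\delta}\le C\delta_j^{3/2}/\NN$. By (b),
\[
|P\mathfrak m|_\delta\le C\delta_j^{3/2}/\NN,\qquad K_n^{-1}\|QP\mathfrak m\|_2\le C\delta_j/(K_n\NN)\le C/\NN .
\]
So \eqref{h} shows that $h_i$ changes by at most $C\delta_i^{5/2}/\NN$ in the norm $|\cdot|_\delta$, on both sides. Part (a) gives the first claim. For an interchange along an internal bond, $\mathfrak m$ is a dipole of length $O(\eps)$, and the bound on $|\mathfrak m|_{-\delta}$ gains a factor $C\eps/\delta$.
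\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:ell}]
(a) Let $\|\zeta_k\|_2=1$ and $\fb(\zeta_k,\zeta_k)\to0$. Along a subsequence, the bulk components converge in $H^1$ to a constant. Since $m>0$ or $\lambda>0$, the wall components then converge in $L^2$ to a constant, along a further subsequence. The limit lies in $\ker\BB$ because $\fb$ is closed. This proves both claims.

(b) If $\eta$ is smooth, so is every solution of \eqref{ell}. For $m=0$ we have $g=\eta_\Ga$, so $\zeta_\Om$ solves a Neumann problem with smooth data and $\zeta_\Ga=\rho\zeta_\Om+g/\lambda$. For $m>0$ and $\lambda<\infty$ we alternate between regularity for the Neumann problem and for $\Delta_\Ga$. For $m>0$ and $\lambda=\infty$ we use the Dirichlet problem: $\zeta_\Ga\in H^k(\Ga)$ implies $\rho g=\dn\zeta_\Om\in H^{k-1}(\Ga)$, hence $\zeta_\Ga\in H^{k+1}(\Ga)$.

Smooth pairs are dense in $V$. Their normal derivative can be removed by a correction in a thin collar that has zero trace and small $H^1$ norm. Since $V_0$ has finite codimension in $V$, the smooth $\eta\in V_0$ with $\dn\eta_\Om=0$ are dense in $V_0$. They belong to $\BB\TT$ by the previous paragraph. As $V_0$ is dense in $\LL_0^2$ and $\ker\BB\subset\TT$, the space $\TT$ is a core for $\BB$, and hence for $\fb$.

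(c) If $\lambda<\infty$, put $\zeta^n_\Ga=\zeta_\Ga$ and $g^n=\lambda_n(\zeta_\Ga-\rho_n\zeta_\Om)$. If $\lambda=\infty$, put $g^n=g$ and $\zeta_\Ga^n=\rho_n\zeta_\Om+g/\lambda_n$. Let $\eta^n_\Ga=-m_n\Delta_\Ga\zeta^n_\Ga+g^n$. On $\Ga$ we require
\[
\zeta^n_\Om=\zeta_\Om,\qquad \dn\zeta^n_\Om=\rho_ng^n,\qquad -\Delta\zeta_\Om^n=Q\eta+\alpha\eta^n_\Ga,\qquad \dn\Delta\zeta^n_\Om=0 .
\]
These conditions determine, one after the other, the normal derivatives of $\zeta^n_\Om-\zeta_\Om$ of orders $0$ to $3$. They are linear in $\zeta$ and tend to zero in $C^\infty(\Ga)$. Define $\zeta_\Om^n-\zeta_\Om$ as the corresponding cubic polynomial in the normal variable times a fixed cutoff, and put $\eta^n_\Om=-\Delta\zeta^n_\Om$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:net}]
\step{The bulk.}
Let $\varphi_x$ be the multilinear nodal functions, restricted to $\overline\Om$. Any $x,y\in\overline\Om$ are joined in $\overline\Om$ by a curve of length at most $C|x-y|$, and the cubes along it provide the path in (A3.1). Only $O(N\eps)$ sites and bonds belong to cubes that meet $\Ga$. This gives (A3.2).

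On a cube, $\partial_kIW$ is a convex combination of the difference quotients along the $2^{d-1}$ edges in direction $k$, and each coefficient has mean $2^{1-d}$. Each interior edge lies in $2^{d-1}$ cubes. So (A3.3) holds with $|\xi_e|\le C\eps\|\zeta\|_{C^2}$ in the interior and $|\xi_e|\le C\|\zeta\|_{C^1}$ at the boundary.

\step{The wall.}
For $d=2$, take $\lfloor|\Ga|/\eps\rfloor$ equidistant points, their nearest-neighbor bonds, and hat functions.

For $d=3$, take the Voronoi cells of a maximal $\eps^{1/2}$-separated subset of $\Ga$. The union $\Sigma$ of their boundaries lies in $O(\eps^{-1})$ arcs of length $O(\eps^{1/2})$. In each cell select the points at distance at least $\eps$ from $\Sigma$ whose projection onto the tangent plane at the center lies in a fixed square lattice of mesh $\eps$. Extend these points to a maximal $\eps$-separated set $\Lambda_\Ga$. The added points lie within distance $2\eps$ of $\Sigma$.

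Join lattice neighbors in the same cell. Join also any two sites that lie within distance $30\eps$ of $\Sigma$ and within distance $5\eps$ of each other. Then (A3.1) holds for the following partition of unity. Let $\varphi_x^1$ be the bilinear nodal functions in the cells, and let $\varphi_x^2$ be the partition of unity proportional to $(2\eps-|\cdot-x|)_+$. Put $\varphi_x=\chi\varphi_x^1+(1-\chi)\varphi_x^2$. Here the cutoff $\chi$ vanishes within distance $5\eps$ of $\Sigma$, equals $1$ beyond distance $10\eps$, and has Lipschitz constant $O(1/\eps)$.

The projections distort the metric by $O(\eps)$. Away from $\Sigma$, the computation for the cubic lattice therefore applies with relative error $O(\eps)$. At a point near $\Sigma$, write $\nabla IW=\sum_x(W_x-W_{x_0})\nabla\varphi_x$ with a nearest site $x_0$. All pairs $(x_0,x)$ that contribute are bonds, so these bonds get bounded coefficients $\xi_e$. Only $O(N\eps^{1/2})$ sites and bonds lie within distance $C\eps$ of $\Sigma$. This proves (A3.2) and (A3.3) with $\omega=\eps^{1/2}$.
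\end{proof}

\end{document}
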